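# A short proof of Junge's eigenvalue theorem for operator spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Junge characterized, for $q>2$, the maps on an operator space whose 1-summing norm on $n$-dimensional subspaces is $O(n^{1-1/q})$. The characterization is an $O(n^{-1/q})$ decay of eigenvalues. His proof rests on Maurey's theorem for $(q,1)$-summing operators and on the theory of Weyl numbers. We replace both by elementary arguments: we delete one element from an extremal set, and we evaluate a determinant at a point where it is largest. The resulting constant is explicit, and it is optimal up to an absolute factor.

## 1. The theorem

All spaces are complex. For $x_1,\dots,x_m$ in an operator space $E$, write
$$
\|(x_k)\|_{\min}:=\Big\|\sum_k e_k\otimes x_k\Big\|_{\ell_1^m\otimes_{\min}E}=\|u:\ell_\infty^m\to E\|_{cb},\qquad ue_k=x_k .
$$
For a Banach space $F$, the operator space $\min(F)$ is $F$ viewed as a subspace of $C(B_{F^*})$. The letter $K$ denotes a compact Hausdorff space and $H$ a Hilbert space. The sequence $(\lambda_n(\cdot))$ lists the nonzero eigenvalues by non-increasing modulus, with algebraic multiplicity. If there are finitely many, it is completed by zeros.

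**Theorem** (Junge [4, Theorem 1], with explicit constants). *Let $2<q<\infty$, and let $T:E\to F$ be a bounded map from an operator space to a Banach space. The following are equivalent.*

**(i)** *There is $c_1$ such that, for every $n$-dimensional subspace $G\subset E$ and every finite sequence $(x_k)$ in $G$,*
$$\sum_k\|Tx_k\|\le c_1\,n^{1-1/q}\,\|(x_k)\|_{\min}.$$

**(ii)** *There is $c_2$ such that, for all $n$ and all $x_1,\dots,x_n\in E$,*
$$\sum_{k=1}^n\|Tx_k\|\le c_2\,n^{1-1/q}\,\|(x_k)\|_{\min}.$$

**(iii)** *There is $c_3$ such that, whenever $S=PR$ with $R:F\to C(K)$ bounded and $P:C(K)\to E$ completely bounded,*
$$\sup_n n^{1/q}|\lambda_n(ST)|\le c_3\,\|P\|_{cb}\|R\|.$$

**(iv)** *There is $c_4$ such that, whenever $S=PR$ with $R:\min(F)\to B(H)$ and $P:B(H)\to E$ completely bounded,*
$$\sup_n n^{1/q}|\lambda_n(ST)|\le c_4\,\|P\|_{cb}\|R\|_{cb}.$$

*The best constants satisfy*
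$$
c_2\le c_1\le \frac{q}{q-1}\,c_4,\qquad c_4\le c_3\le \frac{\mathrm e\,q}{q-2}\,c_2 .
$$

Allowing infinite sequences in (i) changes nothing, since truncation does not increase $\|\cdot\|_{\min}$.

### Previous proofs

The hard implication is (ii)⇒(iii). Junge obtains $c_3\le c_0(\frac12-\frac1q)^{-1}c_2$, with an unspecified absolute constant $c_0$, in four steps.

1. He passes to $(r,1)$-summing norms with $n$ vectors, for an auxiliary exponent $2<r<q$.
2. He converts these to $(r,2)$-summing norms by Maurey's theorem [6], in the $n$-vector form [10, Theorem 21.7].
3. He deduces a bound on Weyl numbers from a lemma attributed to Lewis [8, 2.7.1].
4. He applies Pietsch's eigenvalue theorem for Weyl numbers [8, 3.6.5].

This is the simplest earlier proof that I know. The generalized Maurey theorem of [3] can replace the first two steps, but it is itself deduced from Maurey's theorem. Pisier's factorization theorem [9] gives another approach to Maurey's theorem, but does not address the eigenvalue step. For identities of Banach spaces, [5] proves the equivalence for all $q\ge2$, using Talagrand's probabilistic methods together with Weyl numbers.

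### What is new

The equivalence is Junge's. The contributions here are the proof in Sections 2–4, the explicit constant, and an example showing that the order of this constant is optimal.

Two short lemmas, both proved in full, replace all four steps above. They use only linear algebra, basic measure theory, and Hadamard's inequality: the modulus of a determinant is at most the product of the Euclidean norms of its columns. No auxiliary exponent, factorization theorem, random choice or $s$-number is needed.

The routine reductions use two standard facts, as they do in [4].

**(A)** A bounded map from an operator space into $C(K)$ is completely bounded, with the same norm [7, Theorem 3.9].

**(B)** Wittstock's extension theorem: a completely bounded map from a subspace of a unital $C^*$-algebra into $B(H)$ extends to the algebra with the same cb-norm [7, Theorem 8.2]. This is used only for (iii)⇒(iv).

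Several ideas have antecedents. Lemma 1 is a dual, equal-weight relative of Maurey's theorem, and only its proof and constant are claimed as new. The idea of perturbing an extremal family appears in Pisier's proof of his factorization theorem [9]. Lemma 2 combines Fekete's extremal points, Andréief's integral form of the Cauchy–Binet formula, and Fredholm's use of Hadamard's inequality. Bounding products of eigenvalues by minors is classical; see [1] for matrices, and [2] for determinant methods in Banach spaces.

## 2. From maxima to square sums

**Lemma 1.** *Let $\frac12<\alpha\le1$. Suppose that $g_1,\dots,g_n\in L_1(\nu)$ satisfy*
$$
\int\max_{i\in I}|g_i|\,d\nu\le C|I|^\alpha\qquad\text{for all nonempty } I\subset\{1,\dots,n\}. \tag{1}
$$
*Then*
$$
\int\Big(\sum_{i=1}^n|g_i|^2\Big)^{1/2}d\nu\le\frac{C\,n^\alpha}{2\alpha-1}.
$$

*Proof.* Put $Q_I=(\sum_{i\in I}|g_i|^2)^{1/2}$, with $Q_\emptyset=0$. Choose a nonempty set $I$ that maximizes $|I|^{-\alpha}\int Q_I\,d\nu$, and call the maximum $D$. It suffices to show that $D\le C/(2\alpha-1)$.

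Write $m=|I|$, $Q=Q_I$ and $M=\max_{i\in I}|g_i|$. For $i\in I$ we have $Q_{I\setminus\{i\}}\ge Q-M\ge0$. Hence, wherever $Q>0$,
$$
\sum_{i\in I}\big(Q-Q_{I\setminus\{i\}}\big)
=\sum_{i\in I}\frac{|g_i|^2}{Q+Q_{I\setminus\{i\}}}
\le\frac{Q^2}{2Q-M}\le\frac{Q+M}{2}.
$$
The last step holds because $(2Q-M)(Q+M)=2Q^2+M(Q-M)$. Where $Q=0$, both ends of the chain vanish.

Now integrate. By the choice of $I$, each of the $m$ terms on the left has integral at least
$$Dm^\alpha-D(m-1)^\alpha\ge\alpha Dm^{\alpha-1}.$$
By (1), the right side has integral at most $\frac12(D+C)m^\alpha$. Thus $\alpha D\le\frac12(D+C)$, as required. ∎

## 3. From square sums to determinants

**Lemma 2.** *Let $\frac12<\alpha\le 1$, and let $A:C(K)\to C(K)$ be a linear map such that*
$$
\sum_{i=1}^m\|Ah_i\|\le C\,m^\alpha\,\Big\|\sum_{i=1}^m|h_i|\Big\|\qquad\text{for all } m \text{ and all } h_1,\dots,h_m\in C(K). \tag{2}
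$$
*Then every $A$-invariant subspace $X$ of finite dimension $n\ge1$ satisfies*
$$
|\det(A|_X)|^{1/n}\le\frac{\mathrm e\,C}{2\alpha-1}\,n^{\alpha-1}.
$$

*Proof.* Take a basis $f_1,\dots,f_n$ of $X$ and put $\Delta(s)=\det(f_j(s_i))_{i,j}$ for $s\in K^n$. Point evaluations span $X^*$, so $\Delta$ is not identically zero. Choose $t\in K^n$ at which $|\Delta|$ is largest.

The map $A$ is bounded, by (2) with $m=1$. So the Riesz and Radon–Nikodym theorems give a finite positive regular Borel measure $\nu$ on $K$ and functions $g_1,\dots,g_n\in L_1(\nu)$ with
$$
(Af)(t_i)=\int fg_i\,d\nu\qquad(f\in C(K)).
$$

*The functions $g_i$ satisfy (1).* If $(h_i)_{i\in I}$ are continuous and $\sum_{i\in I}|h_i|\le1$, then (2) gives
$$
\Big|\int\sum_{i\in I}h_ig_i\,d\nu\Big|=\Big|\sum_{i\in I}(Ah_i)(t_i)\Big|\le C|I|^\alpha .
$$
This bound on the integral extends to Borel functions with $\sum_{i\in I}|h_i|\le1$. Indeed, approximate them almost everywhere by continuous functions $\tilde h_i$, divide by $\max(1,\sum_i|\tilde h_i|)$, and use dominated convergence. To obtain (1), take $h_i=\overline{\operatorname{sgn}g_i}$ where $i$ is the first index in $I$ maximizing $|g_i|$, and $h_i=0$ elsewhere.

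*The determinant.* We have
$$
\begin{aligned}
\det(A|_X)\,\Delta(t)=\det\big((Af_j)(t_i)\big)_{i,j}
&=\int_{K^n}\Delta(s)\prod_{i=1}^n g_i(s_i)\,d\nu^n(s)\\
&=\frac1{n!}\int_{K^n}\Delta(s)\,\det\big(g_i(s_j)\big)_{i,j}\,d\nu^n(s).
\end{aligned}
$$
The first equality is multiplicativity of the determinant, and the second is linearity in each row. The third follows by averaging over permutations of $s_1,\dots,s_n$, since $\Delta$ is alternating.

Use $|\Delta(s)|\le|\Delta(t)|$, cancel $|\Delta(t)|$, and apply Hadamard's inequality:
$$
|\det(A|_X)|\le\frac1{n!}\int_{K^n}\prod_{j=1}^n\Big(\sum_{i=1}^n|g_i(s_j)|^2\Big)^{1/2}d\nu^n(s)
=\frac1{n!}\left(\int\Big(\sum_{i=1}^n|g_i|^2\Big)^{1/2}d\nu\right)^{n}.
$$
Lemma 1 and the bound $n!\ge(n/\mathrm e)^n$ finish the proof. ∎

## 4. Proof of the theorem

**(i)⇒(ii).** Any $n$ vectors span a space of dimension at most $n$. Hence $c_2\le c_1$.

**(ii)⇒(iii).** Put $A=RTP$. For $h_1,\dots,h_m\in C(K)$, the map $\ell_\infty^m\to C(K)$ given by $e_i\mapsto h_i$ has norm $\|\sum|h_i|\|$. By (A),
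$$\|(Ph_i)\|_{\min}\le\|P\|_{cb}\Big\|\sum_i|h_i|\Big\|.$$
So (ii) gives (2) with $\alpha=1-1/q$ and $C=c_2\|P\|_{cb}\|R\|$.

Let $z_1,\dots,z_n$ be nonzero eigenvalues of $ST$, each repeated at most as often as its algebraic multiplicity. Initial segments of Jordan chains span an $n$-dimensional invariant subspace $Y\subset E$ on which $ST$ has exactly these eigenvalues. Since $ST=P(RT)$ is injective on $Y$, so is $RT$. Moreover $A(RT)=(RT)(ST)$. Therefore $X=RT(Y)$ is $A$-invariant, and $A|_X$ is similar to $ST|_Y$. Lemma 2 gives
$$
|z_1\cdots z_n|^{1/n}\le\frac{\mathrm e\,q}{q-2}\,c_2\,\|P\|_{cb}\|R\|\;n^{-1/q}. \tag{3}
$$

In particular, only finitely many eigenvalues, counted with multiplicity, lie outside any disc about $0$. So the sequence $(\lambda_n(ST))$ is well defined. If $\lambda_n(ST)\neq0$, take $z_k=\lambda_k(ST)$. The left side of (3) is then at least $|\lambda_n(ST)|$, which proves $c_3\le\frac{\mathrm e q}{q-2}c_2$.

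**(iii)⇒(iv).** Let $j:F\to C(B_{F^*})$ be the canonical isometry. By (B), $R=\hat Rj$ for some $\hat R:C(B_{F^*})\to B(H)$ with $\|\hat R\|_{cb}=\|R\|_{cb}$. Applying (iii) to $S=(P\hat R)j$ gives $c_4\le c_3$.

**(iv)⇒(i).** This is the trace argument of [4]. Let $x_1,\dots,x_m$ lie in an $n$-dimensional subspace of $E$, and define $u:\ell_\infty^m\to E$ by $ue_k=x_k$. Choose $y_k^*\in B_{F^*}$ with $y_k^*(Tx_k)=\|Tx_k\|$. By (A), the map
$$v=(y_1^*,\dots,y_m^*):\min(F)\to\ell_\infty^m$$
is a complete contraction.

The identity of $\ell_\infty^m$ factors through $B(\ell_2^m)$ by two complete contractions, the diagonal embedding and the diagonal projection. So (iv) applies to $S=uv$. The operator $ST$ has rank at most $n$, and its trace is $\sum_k y_k^*(Tx_k)$. Hence
$$
\sum_{k=1}^m\|Tx_k\|=\sum_{l=1}^n\lambda_l(ST)\le c_4\|u\|_{cb}\sum_{l=1}^n l^{-1/q}\le\frac{q}{q-1}\,c_4\,n^{1-1/q}\,\|(x_k)\|_{\min}.
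$$
This completes the proof of the theorem. ∎

**Remark.** Junge's Theorem 1.9 also states the equivalence of (i)–(iii) for subspaces $E\subset B(X_1,X_2)$, where $X_1,X_2$ are Banach spaces. There the matrix norms come from $B(\ell_2^n(X_1),\ell_2^n(X_2))$, and $\|(x_k)\|_{\min}$ is read as $\|u\|_{cb}$. The proof above covers this case: in the last step, apply (iii) directly to $S=uv$.

## 5. Two complements

Neither complement is used above.

### 5.1. The operator $(ST)^3$ is compact

Eigenvalue sequences are often defined only for Riesz operators. We check that, under (ii), the operators $ST$ in (iii) are even power compact. The same then holds in (iv), by the factorization used in (iii)⇒(iv). Since $(ST)^3=PA^2RT$, it suffices to show that (2) with $\alpha<1$ makes $A^2$ compact.

Let $\mu_t$ be the measure representing $f\mapsto(Af)(t)$. The verification of (1) in Lemma 2 works for arbitrary points $t_i$, and it gives
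$$\big\||\mu_{t_1}|\vee\dots\vee|\mu_{t_m}|\big\|\le Cm^\alpha=o(m).$$
So for each $k$, some finite supremum $\nu_k$ of this form satisfies $\|(|\mu_t|-\nu_k)^+\|\le1/k$ for all $t$. Otherwise we could keep adding points, each raising the mass by more than $1/k$. This has two consequences.

- We have $\|Af\|\le\int|f|\,d\nu_k+\|f\|/k$ for all $k$. By dominated convergence, $A$ maps bounded, pointwise convergent sequences to Cauchy sequences.
- Every $\mu_t$ is absolutely continuous with respect to $\rho=\sum_k2^{-k}\nu_k/(1+\|\nu_k\|)$.

A bounded sequence in $C(K)$ has a subsequence $(f_l)$ that converges weakly in $L_2(\rho)$. Since $(f_l)$ is uniformly bounded, $\int f_l\,g\,d\rho$ converges for every $g\in L_1(\rho)$. Thus $(Af_l)$ converges pointwise, and so $(A^2f_l)$ converges in norm.

### 5.2. The constant has the optimal order

**Proposition.** *For every $q>2$ there are a finite set $K$ and a nonzero map $T:C(K)\to C(K)$ whose best constants satisfy*
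$$c_3\ge\frac1{28}\cdot\frac q{q-2}\,c_2.$$

*Proof.* Let $\mathcal B_1,\mathcal B_2,\mathcal B_3$ be the orthonormal bases $\{(1,0),(0,1)\}$, $\{(1,\pm1)/\sqrt2\}$ and $\{(1,\pm \mathrm i)/\sqrt2\}$ of $\mathbb C^2$. Vectors from different bases have inner product of modulus $2^{-1/2}$.

Fix $L\ge1$, and put $H=(\mathbb C^2)^{\otimes L}\otimes(\mathbb C^2)^{\otimes L}$ and $n=\dim H=4^L$. For $1\le j\le L$ form the product bases
$$
W_j=\mathcal B_2^{\otimes j}\otimes\mathcal B_1^{\otimes(L-j)},\qquad V_j=W_j\otimes\mathcal B_3^{\otimes L}.
$$
Let $U_0$ be a unitary taking $\mathcal B_3^{\otimes L}$ onto $\mathcal B_1^{\otimes L}$. Define a unitary on $H$ by $U(a\otimes b)=U_0b\otimes a$, so that $UV_l=\mathcal B_1^{\otimes L}\otimes W_l$. Let $K$ be the disjoint union of $V_1,\dots,V_L$. With inner products linear in the first variable, put
$$
(Tf)(t)=\sum_{s\in K}f(s)\,\langle s,Ut\rangle .
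$$

*Upper bound for $c_2$.* For all $j$ and $l$, the bases $V_j$ and $UV_l$ differ in exactly $L+j$ tensor factors. So for each $t\in K$, the function $s\mapsto\langle s,Ut\rangle$ is nonzero at exactly $k_j=2^{L+j}$ points of $V_j$, and its modulus there is $k_j^{-1/2}$.

Suppose that $\sum_{i=1}^m|h_i|\le1$, and that $|Th_i|$ attains its maximum at $t_i$. Then
$$
\sum_{i=1}^m\|Th_i\|\le\sum_{s\in K}\max_i|\langle s,Ut_i\rangle|\le\sum_{j=1}^L\min\big(m\,k_j^{1/2},\,n\,k_j^{-1/2}\big)\le7\sqrt{mn}.
$$
For the last step, split the sum at $k_j=n/m$. This gives two geometric progressions of ratio $2^{-1/2}$, with all terms at most $\sqrt{mn}$. Hence $c_2\le7\sqrt n$.

*Lower bound for $c_3$.* Write $T=Jw$, where $wf=U^*\sum_s f(s)s$ and $(Jx)(t)=\langle x,t\rangle$. Each $V_j$ is an orthonormal basis, so $wJ=L\,U^*$. Thus $T$ has $n$ eigenvalues of modulus $L$. Taking $P=R=\mathrm{id}$ gives $c_3\ge Ln^{1/q}$.

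Together these bounds give
$$c_3/c_2\ge\frac L7\,2^{-L(q-2)/q}.$$
The choice $L=\lfloor q/(q-2)\rfloor$ proves the claim. ∎
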